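# The n-point functions of the eight-vertex vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal and Galindo computed the two-point function of the eight-vertex vertex operators. We compute the $n$-point function for every $n$ and general nome. At level one it solves an explicit scalar difference system, and it equals a product of Macdonald operators applied to an infinite product. This one series determines the $n$-fold elliptic twist at every level. We also prove the three integral formulas conjectured by Shiraishi and extend each to an infinite family of nomes.

## 1. Known results and main theorems

Frønsdal and Galindo [FG] construct eight-vertex vertex operators by twisting those of $U_q(\widehat{sl}_2)$. Their correlation functions, meaning highest-weight matrix elements, are a twist matrix applied to the six-vertex ones. They evaluate this matrix for two points. The best related results are the following.

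* Foda et al. [FI] give two-point functions, and ordering rules that yield higher matrix elements term by term.
* Jimbo, Konno, Odake and Shiraishi [JKOS] write the twistor as an ordered infinite product of universal $R$-matrices and evaluate it for two points.
* Lashkevich and Pugai [LP] give integral formulas for traces of vertex operators. These are different quantities, which we do not treat.
* Shiraishi [S1, §3.1] proposed, without proof, integral formulas for the level-one $n$-point function at the three nomes $p^{1/2}=q^{3/2},-q^2,q^3$. To study them he introduced integral operators and a "quasi-eigenfunction", for which he conjectured product formulas [S2, S3].

I know of no proof of these formulas, and of no previously proved evaluation for all $n$ at general nome.

**Notation.** Fix $0<|q|,|s|<1$ with $q\notin\pm s^{\mathbb Z}$, and a square root $a=q^{1/2}$. Put
$$p=s^2,\qquad t=s/q,\qquad z_i=\zeta_i^2,\qquad x_{ij}=\zeta_j/\zeta_i .$$
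Here $p$ is the nome. The symbols $(x;s)$ and $(x;p,q^4)$ are the usual infinite products. Let $T_i$ be the shift $\zeta_i\mapsto s\zeta_i$, and put $\hat T_i=t^{i-n}T_i$. Let $\mathcal S_n=\mathbb C[[x_{12},\dots,x_{n-1,n}]]$, filtered by degree in these generators. Rational functions are expanded in $\mathcal S_n[\zeta_1^{\pm1},\dots,\zeta_n^{\pm1}]$.

Let $V=\mathbb Cv_+\oplus\mathbb Cv_-$. Let $G_n\in V^{\otimes n}\otimes\mathcal S_n$ be the level-one eight-vertex $n$-point function with right vacuum $\Lambda_0$ (Section 2). Let $\ell$ be the covector that sums all components. Define $W_n\in\mathcal S_n$ by
$$\ell\,G_n=W_n\prod_{i<j}\xi(x_{ij}^2),\qquad \xi(z)=\frac{(q^2z;p,q^4)(pq^2z;p,q^4)}{(q^4z;p,q^4)(pz;p,q^4)} .$$
Different components of $G_n$ have different parities in the $\zeta_i$, so $W_n$ determines $G_n$.

**Theorem 1.** $W_n$ is the unique series in $\mathcal S_n$ with constant term $1$ such that
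$$\hat T_i^{-1}W_n=\sum_{k=1}^n\frac{(1-t^2)\zeta_i\zeta_k}{z_i-t^2z_k}\prod_{j\ne k}\frac{t^2z_k-z_j}{z_k-z_j}\;\hat T_kW_n\qquad(1\le i\le n).$$

Consider the commuting Macdonald operators
$$D(u)=\sum_{I\subset\{1,\dots,n\}}(-u)^{|I|}t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{t\zeta_i-\zeta_j}{\zeta_i-\zeta_j}\prod_{i\in I}\hat T_i,\qquad \mathcal D(u)=\prod_{k\ge0}D(us^k).$$
We have $D(u)\zeta^\mu=\prod_i(1-us^{\mu_i})\,\zeta^\mu+{}$higher terms. So $\mathcal D(u)$ converges coefficientwise, and it is invertible for $u\notin s^{\mathbb Z}$. For $\alpha\notin s^{\mathbb Z}$ put
$$F_n(\alpha)=\frac{(\alpha;s)^n}{(a;s)^n}\,\mathcal D(\alpha)^{-1}\mathcal D(a)\prod_{i<j}\frac{(sx_{ij}/a;s)}{(ax_{ij};s)} .$$

**Theorem 2.** $W_n=F_n(-1)$ for every $n$.

**Theorem 3.** At any level and for any highest weights, the eight-vertex $n$-point function is obtained from the six-vertex one by the matrix $\prod_{i<j}\varrho(x_{ij}^2)\,\mathbf G\mathbf P^{-1}$ defined in (2) and (7). Here $\varrho$ is an infinite product and $\mathbf P$ is a matrix of rational functions. The entries of $\mathbf G$ are explicit products times shifted parity components of $F_n(-1)$.

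Let $I(\alpha)$ be Shiraishi's $n$-fold integral operator, recalled in Section 7.

**Theorem 4.** Let $|t|<1$.

(a) $F_n(\alpha)=I(\alpha)F_n(t\alpha)$, and $F_n(\alpha)\prod_{i<j}(1-x_{ij})$ is Shiraishi's quasi-eigenfunction. (His $(q,t)$ is our $(s,q)$.)

(b) With all products over $i<j$,
$$F_n(\pm a)=\prod\frac{(\pm sx_{ij}/a;s)}{(\pm ax_{ij};s)},\qquad F_n(q)=\prod_{j-i\text{ even}}\frac{(tx_{ij};s)}{(qx_{ij};s)}\prod_{j-i\text{ odd}}\frac1{1-x_{ij}} .$$
If $\theta^2=t$, $\theta\notin s^{\mathbb Z}$ and $n$ is even, then
$$F_n(s/\theta)=\operatorname{Pf}\left(\frac{1-x_{ij}^2}{(1-\theta x_{ij})(1-x_{ij}/\theta)}\right)\prod\frac{(\theta x_{ij};s)}{(1-x_{ij})(sx_{ij}/\theta;s)} .$$
For odd $n$, set $\zeta_{n+1}=0$ in the formula for $n+1$.

(c) If $m\ge1$ and $-t^m\in\{\pm a,\,q,\,\pm st^{-1/2}\}$, then
$$W_n=I(-1)I(-t)\cdots I(-t^{m-1})F_n(-t^m)$$
is an $mn$-fold integral of a function listed in (b). The cases $m=1$ are the three formulas of [S1, §3.1].

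For $n=2$, Theorem 1 gives the known $W_2=(-px_{12}/q;p)/(-qx_{12};p)$. For $n=3$ it gives $-s(1-t^2)(1-q^2)/(1-s^2)^2$ as the coefficient of $x_{13}$, which agrees with direct expansion of (3) below.

## 2. The twisted vertex operators

Let $U=U_q(\widehat{sl}_2)$, with $\Delta e_i=e_i\otimes1+k_i\otimes e_i$ and $\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$. Write $h=\sigma^z$ and $\sigma=\sigma^x$. On the evaluation module $V_\zeta$,
$$e_1=\zeta\sigma^+,\quad e_0=\zeta\sigma^-,\quad f_1=\zeta^{-1}\sigma^-,\quad f_0=\zeta^{-1}\sigma^+,\quad k_1=k_0^{-1}=q^h .$$

We use the standard facts on the universal $R$-matrix, in the conventions of [JKOS, §§2.1, 3.2]. It has the form $\mathcal R=q^{-\mathsf H}\mathcal C$. Here $\mathsf H$ is the Cartan canonical element, equal to $h\otimes h/2$ at level zero. In $\mathcal C=\sum_\beta\mathcal C_\beta$, the term $\mathcal C_\beta\in N^+\otimes N^-$ has weight $(\beta,-\beta)$, where $N^+$ is generated by the $e_ik_i^{-1}$ and $N^-$ by the $k_if_i$. One has
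$$(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad(S\otimes S)\mathcal R=\mathcal R .$$
On $V_{x\zeta}\otimes V_\zeta$ it acts as $\gamma\,r(x^2)R(x)$, where $\gamma=-q^{3/2}$,
$$r(z)=\frac{(q^{-2}z;q^4)(q^6z;q^4)}{(z;q^4)(q^4z;q^4)},\qquad R(x)=\frac1{x^2-q^2}\begin{pmatrix}1-q^2x^2&&&\\&q(1-x^2)&(1-q^2)x&\\&(1-q^2)x&q(1-x^2)&\\&&&1-q^2x^2\end{pmatrix}.$$
The matrix $R$ satisfies the Yang–Baxter equation and commutes with $\sigma\otimes\sigma$. Also
$$R(x)R(1/x)=1,\qquad\gamma R(0)=q^{-h\otimes h/2}.\tag1$$

Let $\varphi$ be the Hopf automorphism $e_i\mapsto se_{1-i}$, $f_i\mapsto s^{-1}f_{1-i}$, $k_i\mapsto k_{1-i}$. The twistor is the power series in $s$
$$\mathcal F=\cdots\mathcal F_3\mathcal F_2\mathcal F_1,\qquad\mathcal F_k=(\varphi^k\otimes1)\mathcal C^{-1}.$$
Up to conventions this is $F_\epsilon^{-1}$ of [FG], with the level shift absorbed in $s$. On $V\otimes V$ it twists $\mathcal R$ into Baxter's matrix, and $s$ is the $p^{1/2}$ of [S1].

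As in [FG], we omit $q^{-\mathsf H}$ from every factor, whereas [JKOS] keep part of it. This makes no difference on $V\otimes V$, but it matters on higher tensor powers. We therefore check the cocycle identity, using the argument of [JKOS, §2.4].

**Lemma 1.** If the middle space has level zero, then $\mathcal F_{12}(\Delta\otimes1)\mathcal F=\mathcal F_{23}(1\otimes\Delta)\mathcal F$.

*Proof.* Put $\mathcal C_{13}^\pm=\sum_\beta(\mathcal C_\beta)_{13}(q^{\pm\beta})_2$. The properties of $\mathcal R$ give
$$(\Delta\otimes1)\mathcal C=\mathcal C_{13}^-\mathcal C_{23},\qquad(1\otimes\Delta)\mathcal C=\mathcal C_{13}^+\mathcal C_{12},\qquad\mathcal C_{12}\mathcal C_{13}^-\mathcal C_{23}=\mathcal C_{23}\mathcal C_{13}^+\mathcal C_{12}.$$
The map $\varphi\otimes\varphi$ fixes $\mathcal C$. At level zero, applying $\varphi$ in the middle space interchanges $\mathcal C_{13}^+$ and $\mathcal C_{13}^-$.

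Put $X_k=(\mathcal F_k)_{12}$, $Z_k=(\mathcal F_k)_{23}$ and $Y_k^l=(\varphi^k\otimes\varphi^l\otimes1)(\mathcal C_{13}^+)^{-1}$. Then
$$(\Delta\otimes1)\mathcal F_k=Z_kY_k^{k-1},\qquad(1\otimes\Delta)\mathcal F_k=X_kY_k^0,\qquad Z_lY_{k+l}^{l-1}X_k=X_kY_{k+l}^lZ_l .$$
For $\Pi_l=\cdots X_2Y_{l+2}^lX_1Y_{l+1}^l$, the last relation gives $Z_l\Pi_{l-1}=\Pi_lZ_lY_l^{l-1}$. Hence $Z_l\cdots Z_1\Pi_0=\Pi_l\,(\Delta\otimes1)(\mathcal F_l\cdots\mathcal F_1)$. Let $l\to\infty$. ∎

Let $\Phi(\zeta):M\to M'\otimes V_\zeta$ be a vertex operator between highest-weight modules, homogeneous for the principal grading. The eight-vertex operator is $\mathcal F\Phi(\zeta)$, rescaled to have the same highest matrix element as $\Phi(\zeta)$. Let $g$ and $G$ be the $n$-point functions before and after twisting. Define
$$\begin{gathered}L_m(x)=\gamma^{m-1}R_{m,m-1}(x/\zeta_{m-1})\cdots R_{m1}(x/\zeta_1)\,q^{h_m(h_1+\dots+h_{m-1})/2},\\ J_m=\overleftarrow{\prod_{k\ge1}}\sigma_m^kL_m(s^k\zeta_m)\sigma_m^k,\qquad\mathcal E_n=J_2\cdots J_n,\qquad\varrho(z)=\prod_{k\ge1}r(p^kz).\end{gathered}\tag2$$

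**Lemma 2.** At any level,
$$G=\prod_{i<j}\varrho(x_{ij}^2)\;\mathcal E_n\,g.\tag3$$

*Proof.* Label the highest-weight space by $0$, and let grouped subscripts denote coproducts. Let $v$ be the untwisted product applied to the vacuum. By Lemma 1, the twisted vector before rescaling is
$$\mathcal F_{0,1}\mathcal F_{01,2}\cdots\mathcal F_{0\ldots n-1,n}\,v=\mathcal F_{1,2}\mathcal F_{12,3}\cdots\mathcal F_{1\ldots n-1,n}\,\mathcal F_{0,1\ldots n}\,v .$$
The $e_i$ kill $v$, so $(x\otimes1)v=(1\otimes S^{-1}x)v$ for $x\in N^+$, as one checks on generators. Write $\mathcal F=\sum\mathcal F'\otimes\mathcal F''$. The last factor then acts on $v$ as $Q_{1\ldots n}$, where $Q=\sum\mathcal F''S^{-1}(\mathcal F')$.

The standard antipode identity for a cocycle [Mj, §2.3] reads, at level zero,
$$\mathcal F\,\Delta(Q)=(Q\otimes Q)\bar{\mathcal F}_{21},\qquad\bar{\mathcal F}:=(S^{-1}\otimes S^{-1})\mathcal F^{-1}=\overleftarrow{\prod_{k\ge1}}(\varphi^k\otimes1)(\mathcal Rq^{\mathsf H}).$$
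By induction, the twisted vector is $Q_1\cdots Q_n\,\bar{\mathcal F}_{2,1}\bar{\mathcal F}_{3,12}\cdots\bar{\mathcal F}_{n,1\ldots n-1}v$.

The element $Q$ has principal degree zero and is fixed by the diagram automorphism. So on $V_\zeta$ it is independent of $\zeta$ and commutes with $h$ and $\sigma$. It is therefore a scalar, which the rescaling removes. Finally, $\bar{\mathcal F}_{m,1\ldots m-1}=\prod_{i<m}\varrho(x_{im}^2)\,J_m$. ∎

Since $L_m(0)=1$, the products (2) converge for $|s|<1$ to meromorphic functions. From now on $s$ is a number.

*Remark.* The operator $\Psi_\epsilon$ of [FG] is the type II operator $\mathcal F\Psi$, with $\Psi:M\to V_\zeta\otimes M'$. Its twist matrix is $\mathcal F_{2,1}\mathcal F_{3,21}\cdots$, because $N^-$ acts on the covacuum by the counit. Replacing $q$ by $q^{-1}$ inverts $\gamma rR$. Moreover, the generators $q^{-1}e_ik_i^{-1}$, $qk_if_i$, $k_i^{-1}$ identify $(U_q,\Delta^{\rm op})$ with $(U_{q^{-1}},\Delta)$. So the type II functions are the type I functions with $q$ inverted. At level one all Taylor coefficients are rational in $q$, and Theorems 1–3 carry over by this substitution.

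## 3. The six-vertex input

Let $g_n$ be the untwisted level-one function with right vacuum $\Lambda_0$, normalized to have constant term $\cdots\otimes v_+\otimes v_-$. Put
$$\psi(z)=\frac{(q^6z;q^4)}{(q^4z;q^4)},\qquad\zeta^\delta=\prod_i\zeta_i^{n-i},\qquad P_n=\zeta^\delta\prod_{i<j}\psi(x_{ij}^2)^{-1}\,g_n .$$
We use the following known facts ([JM, Ch. 6]; see also [KT]). Each $P_n$ is a Laurent polynomial of weight $-\bar n$, where $\bar n\in\{0,1\}$ is the parity of $n$. The sequence $X_n=P_n$ has three further properties.

**(P1)** With subscripts naming the spaces in which the tensor factors are placed,
$$R_{ij}(x/x')X_{\ldots ij\ldots}(\ldots,x,x',\ldots)=X_{\ldots ji\ldots}(\ldots,x',x,\ldots).$$

**(P2)** With $\omega=v_+\otimes v_-+v_-\otimes v_+$ placed in the two inserted factors,
$$X_{n+2}(\zeta_1,\ldots,\zeta_k,w,-w/q,\zeta_{k+1},\ldots,\zeta_n)=w\prod_{j\le k}(z_j-q^2w^2)\prod_{j>k}(q^3z_j-q^{-1}w^2)\;\omega X_n(\zeta).$$

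**(P3)** The component $(\epsilon_1,\ldots,\epsilon_n)$ is odd in $\zeta_i$ if $\epsilon_i=+$, and even if $\epsilon_i=-$.

Property (P1) is the commutation relation of the vertex operators. Property (P2) is the inversion relation $\Phi(w)\Phi(-w/q)=\psi(q^{-2})\,\omega$, combined with $\psi(z)\psi(q^{-2}z)=1/(1-q^2z)$. Call any sequence of Laurent polynomials satisfying (P1)–(P3) *admissible*.

**Lemma 3.** Multiply a set $A$ of $k$ variables of $P_m$ by $w$. Then all exponents of $w$ lie between $\binom k2$ and $\binom k2+k(m-k)$. If the complement $A^c$ is an interval, the coefficient at the upper bound has the form $Z(\zeta_A)\otimes P_{m-k}(\zeta_{A^c})$.

*Proof.* The components of $\zeta^{-\delta}P_m$ lie in $\mathcal S_m$. This gives the upper bound when $A$ is an initial segment, and the lower bound when it is a final segment. In the first case, only the highest-weight vector between the $k$-th and $(k+1)$-th operators contributes to the top coefficient. This gives the factorization.

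In general, move $A$ to either end by (P1), preserving its order. The matrices $R(x)$ involved have $x$ proportional to $w^{\pm1}$, so they are regular at $w=0,\infty$. If $A^c$ is an interval, each moved variable crosses all of $A^c$. By (1), the limiting product then involves the factors in $A^c$ only through their total weight, which is a scalar on $P_{m-k}$. ∎

## 4. Difference equations for the twist

Consider the q-KZ matrices with a spin flip,
$$K_i=R_{i,i-1}(s\zeta_i/\zeta_{i-1})\cdots R_{i1}(s\zeta_i/\zeta_1)\;\sigma_i\;R_{in}(\zeta_i/\zeta_n)\cdots R_{i,i+1}(\zeta_i/\zeta_{i+1}).$$
The Yang–Baxter equation, unitarity and $[\sigma\otimes\sigma,R]=0$ give the usual compatibility $(T_iK_j)K_i=(T_jK_i)K_j$ [FR]. Put
$$d=q^{((h_1+\dots+h_n)^2-\bar n)/8},\qquad\tilde K_i=\gamma^{2i-n-1}\,dK_id^{-1}.$$
The operator $d$ fixes $P_n$ and commutes with the $R$'s. Also $d\sigma_id^{-1}=q^{h_i\sum_{j\ne i}h_j/2}\sigma_i$. Hence (1) gives three facts:

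* $\tilde K_i$ has constant term $\sigma_i$.
* $\tilde K_n=L_n(s\zeta_n)\sigma_n$.
* For $i<n$, setting $\zeta_n=0$ turns $\tilde K_i$ into its version in $n-1$ variables.

**Lemma 4.** $\mathcal E_n=\sigma_i(T_i\mathcal E_n)\tilde K_i$ for all $i$.

*Proof.* The maps $\Theta_i(Y)=\sigma_i(T_iY)\tilde K_i$ commute, and $\Theta_n\mathcal E_n=\mathcal E_n$ by (2). A fixed point of $\Theta_n$ is determined by its value at $\zeta_n=0$. Indeed, a leading term $\zeta_n^mY_m$ with $m\ge1$ would satisfy $Y_m=s^m\sigma_nY_m\sigma_n$, which forces $Y_m=0$.

For $i<n$, the series $\Theta_i\mathcal E_n$ is fixed by $\Theta_n$. By induction on $n$, it agrees with $\mathcal E_n$ at $\zeta_n=0$. So the two are equal. ∎

For a rational $V^{\otimes n}$-valued function $X$, put $\tau_iX=K_i^{-1}T_iX$ and
$$[X]=\Omega\,\ell\,\mathcal E_n\,d\,X,\qquad\Omega=\zeta^{-\delta}\prod_{i<j}\frac{(t^2x_{ij}^2;p)}{(q^2x_{ij}^2;p)} .$$
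Since $\psi(z)\varrho(z)=\xi(z)\,(t^2z;p)/(q^2z;p)$, Lemma 2 says that
$$W_n=[P_n].\tag4$$
Direct computation gives $T_i\Omega/\Omega=(t/q^3)^{n-i}\prod_{j\ne i}(z_j-q^2z_i)/(z_j-t^2z_i)$. Using Lemma 4, $\ell\sigma_i=\ell$ and $\gamma^2=q^3$, we obtain
$$\hat T_i[X]=\gamma^{1-n}\prod_{j\ne i}\frac{z_j-q^2z_i}{z_j-t^2z_i}\,[\tau_iX].\tag5$$
Applying this to $\tau_i^{-1}X$ gives
$$\hat T_i^{-1}[X]=\gamma^{n-1}\prod_{j\ne i}\frac{z_j-q^{-2}z_i}{z_j-t^{-2}z_i}\,[\tau_i^{-1}X].\tag6$$

**Proof of Theorem 3, given Theorem 2.** Let $\mathbf P$ and $\mathbf G$ have the following columns, indexed by $I\subset\{1,\dots,n\}$:
$$\mathbf P_I=\prod_{i\in I}(\tilde K_i^{-1}T_i)\,\zeta^{-\delta}P_n,\qquad\mathbf G_I=\prod_{i\in I}(\sigma_iT_i)\,\frac{G_n}{\prod_{j<k}\psi(x_{jk}^2)\varrho(x_{jk}^2)} .\tag7$$
Lemmas 2 and 4 give $\mathcal E_n\mathbf P=\mathbf G$. The constant term of $\mathbf P$ is a permutation matrix, so $\mathcal E_n=\mathbf G\mathbf P^{-1}$. Now use (3), in which $\mathcal E_n$ does not depend on the level. ∎

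## 5. Proof of Theorem 1

We add two auxiliary points and interpolate in their common parameter. Using exchange and recursion relations to fix values of a polynomial is familiar from [DZ].

For an admissible $X$, put
$$N_X(w)=\frac{\langle X_{n+2}(sw,\zeta_1,\dots,\zeta_n,-w/q)\rangle}{\kappa_nw^2},\qquad\kappa_n=(s^2-q^2)(-\gamma)^{n-1}.$$
The angle brackets contract the first and last tensor factors by $v_\epsilon\otimes v_{\epsilon'}\mapsto\delta_{\epsilon\epsilon'}$. By (P3), $N_X$ is even in $w$. Put $M_X(w)=[N_X(w)]$.

**Lemma 5.** For admissible $X$,
$$M_X(\zeta_i)=\zeta_i\prod_{j\ne i}(t^2z_i-z_j)\,\hat T_i[X_n],\qquad M_X(-\zeta_i/t)=\zeta_i\prod_{j\ne i}(t^{-2}z_i-z_j)\,\hat T_i^{-1}[X_n].$$

*Proof.* Let $X^{\rm first}(x)$ be $X_n$ with space $i$ moved to the first position and given the argument $x$. Define $X^{\rm last}(x)$ in the same way. By (P1),
$$\tau_iX_n=R_{i+1,i}(\zeta_{i+1}/\zeta_i)\cdots R_{ni}(\zeta_n/\zeta_i)\,\sigma_iX^{\rm first}(s\zeta_i),$$
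$$\tau_i^{-1}X_n=R_{i,i-1}(\zeta_i/\zeta_{i-1})\cdots R_{i1}(\zeta_i/\zeta_1)\,\sigma_iX^{\rm last}(\zeta_i/s).$$

Let $w=\zeta_i$. In $X_{n+2}$, move $\zeta_i$ next to the last argument $-\zeta_i/q$. This produces the first string of $R$'s above. Now apply (P2). Contraction with $\omega$ transfers the first tensor factor to space $i$ and flips it. Hence
$$\langle X_{n+2}\rangle=(s^2-q^2)\,\zeta_i^3\prod_{j\ne i}(z_j-q^2z_i)\;\tau_iX_n .$$

Let $w=-\zeta_i/t$. The outer arguments are now $-q\zeta_i$ and $\zeta_i/s$. Move $\zeta_i$ next to the first of them and apply (P2). This gives
$$\langle X_{n+2}\rangle=t^{-2}(s^2-q^2)\,\zeta_i^3\,\gamma^{2n-2}\prod_{j\ne i}(z_j-q^{-2}z_i)\;\tau_i^{-1}X_n .$$
The lemma follows from (5) and (6). ∎

By Lemma 3, the numerator of $N_P$ contains only powers $w^1,\dots,w^{2n+1}$. It is even, so $M_P$ is a polynomial in $w^2$ of degree at most $n-1$. Lagrange interpolation gives
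$$M_P(w)=\sum_kM_P(\zeta_k)\prod_{j\ne k}\frac{w^2-z_j}{z_k-z_j}.$$
Set $w=-\zeta_i/t$ and use Lemma 5 and (4). The result is the $i$-th equation of Theorem 1.

For uniqueness, let $\zeta^\mu$ be a monomial of lowest degree in the difference of two solutions. The coefficients with $k\ne i$ have no constant term, so the $i$-th equation gives $s^{-\mu_i}=s^{\mu_i}$. Hence $\mu=0$, contradicting the normalization. ∎

## 6. Proof of Theorem 2

We show that $W_n$ and $F_n(-1)$ satisfy one equation that determines them. Put
$$A_i^\pm=\prod_{j\ne i}\frac{t^{\pm1}\zeta_i-\zeta_j}{\zeta_i-\zeta_j}\,\hat T_i^{\pm1},\qquad D^\pm=\sum_iA_i^\pm,\qquad B^\pm=\sum_i\zeta_iA_i^\pm,$$
$$\Sigma=\sum_i\zeta_i,\qquad\nabla=\frac{D^+-D^-}{s-1},\qquad\upsilon=y+\frac1{sy}.$$

**Lemma 6.** There are difference operators $B(\phi)$, linear in $\phi\in\mathbb C[y^{\pm1}]$, with $B(1)=\Sigma$, $B(y^{\pm1})=B^\pm$ and
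$$\nabla B(\phi)-B(\phi)\nabla=B(\upsilon\phi),\tag8$$
$$\mathcal D(u)\,B\big((1-uy)\phi\big)=B(\phi)\,\mathcal D(u),\tag9$$
$$B(\phi)\zeta^\mu=\phi(s^{\mu_1})\,\zeta_1\zeta^\mu+\text{higher terms}.\tag{10}$$

*Proof.* Define $B(y^{\pm k})=(s^{\pm1}-1)^{-k}(\operatorname{ad}D^\pm)^k\Sigma$. This gives $B(y^{\pm1})=B^\pm$. It also gives (10), because $D^\pm\zeta^\mu=\sum_is^{\pm\mu_i}\zeta^\mu+{}$higher terms.

The map $T_i\mapsto\hat T_i$ is an automorphism of the algebra of difference operators. So we may prove identities with $T_i$ in place of $\hat T_i$, and we may take $t$ generic. Then $D(u)$ and $D^\pm$ act on the Macdonald polynomial $\mathsf M_\lambda(\zeta;s,t)$ by $\prod_i(1-uy_i)$ and $\sum_iy_i^{\pm1}$, where $y_i=s^{\lambda_i}t^{n-i}$. The Pieri rule has the form $\Sigma\,\mathsf M_\lambda=\sum_ic_{\lambda i}\mathsf M_{\lambda+\varepsilon_i}$ [M, Ch. VI]. Therefore
$$B(\phi)\mathsf M_\lambda=\sum_i\phi(y_i)\,c_{\lambda i}\,\mathsf M_{\lambda+\varepsilon_i}.$$
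On symmetric polynomials this proves (8) and
$$D(u)B\big((1-uy)\phi\big)=B\big((1-usy)\phi\big)D(u).$$
Distinct shifts restrict to distinct ring homomorphisms on symmetric polynomials, so they are linearly independent over rational functions. Both identities therefore hold as operator identities. Iterating the second gives (9). ∎

Put
$$\phi_\alpha(y)=y^{-2}(1-\alpha y)(1-y)(1-sty^2).$$

**Lemma 7.** For $\alpha\notin s^{\mathbb Z}$, the sequence $F_n=F_n(\alpha)$ is the unique one with $F_n\in\mathcal S_n$ and
$$F_1=1,\qquad F_n|_{x_{12}=0}=F_{n-1}(\zeta_2,\dots,\zeta_n),\qquad B(\phi_\alpha)F_n=0 .$$
Its Taylor coefficients are rational in $\alpha$.

*Proof.* The restriction condition fixes the coefficients of $\zeta^\mu$ with $\mu_1=0$. If $\mu_1<0$, then $\phi_\alpha(s^{\mu_1})\ne0$, and (10) determines the coefficient from those of lower degree. This proves uniqueness and rationality.

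At $x_{12}=0$, the operator $D(u)$ becomes $1-u$ times its version in $n-1$ variables. So $F_n(\alpha)$ satisfies the first two conditions.

For the third, put $b=s/a$, so that $b^2=st$. Consider the product $F=F_n(a)$ and the function
$$H(w)=\prod_j\frac{(tw-\zeta_j)(aw-\zeta_j)}{(w-\zeta_j)(bw-\zeta_j)} .$$
We have $\hat T_iF/F=\prod_{j\ne i}(a\zeta_i-\zeta_j)/(b\zeta_i-\zeta_j)$. So the residues of $FH\,dw/w$ at $\zeta_i$ and $\zeta_i/b$ are $cA_i^+F$ and $-cA_i^-F$, where $c=(t-1)(a-1)/(b-1)\neq0$. Also $H(0)=1$, and $H=1+c(1-b^{-1})\Sigma/w+\cdots$ at infinity. The residue theorem for $H\,dw/w$ and $H\,dw$ gives
$$\nabla F=0,\qquad(bB^+-B^-)F=(b-1)\Sigma F .$$
The second equation says $B(\chi)F=0$ for $\chi=y^{-1}(1-y)(1+by)$. Since $\phi_a=(s\upsilon-a-b)\chi$, equation (8) gives $B(\phi_a)F=0$.

Now (9) gives $B(\phi_0)\mathcal D(a)F=0$. Applying (9) again gives $\mathcal D(\alpha)B(\phi_\alpha)F_n(\alpha)=0$, and $\mathcal D(\alpha)$ is invertible. ∎

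We verify the conditions of Lemma 7 for $W_n$, with $\alpha=-1$. Clearly $W_1=1$. At $x_{12}=0$ only the highest-weight vector contributes between the first two operators, which gives the restriction condition.

For the equation we need a second admissible sequence. Let $Y_n$ be $t^{-n}$ times the coefficient of $v^{2n-2}$ in $N_P(v)$.

**Lemma 8.** $Y$ is admissible. Moreover, $M_Y(w)$ is an even polynomial of degree at most $2n$, and its coefficient of $w^{2n}$ is a constant multiple of $W_n$.

*Proof.* Properties (P1) and (P3) are inherited from $P$. Apply (P2) inside $P_{n+4}(sv,\dots,-v/q)$. The outer arguments contribute the extra factor $(s^2v^2-q^2w^2)(qv^2-q^{-1}w^2)$. Its leading coefficient in $v$ is $qs^2=t^2\kappa_{n+2}/\kappa_n$. So $Y$ satisfies (P2).

Up to a constant, $w^2N_Y(w)$ is the coefficient of $v^{2n+4}$ in the double contraction of
$$P_{n+4}(sv,sw,\zeta_1,\dots,\zeta_n,-w/q,-v/q).$$
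By Lemma 3 with $k=2$, all powers of $w$ here are positive. Being even, they are at least $2$. By Lemma 3 with $k=4$, the total degree in $(v,w)$ is at most $4n+6$. After contraction, the part of that degree is a scalar function of $(v,w)$ times $P_n$. So the degree in $w$ is at most $2n+2$, with top coefficient a constant multiple of $P_n$. ∎

For $X=P$ or $Y$, consider
$$\frac{(1+t)\,M_X(w)}{\prod_j(w-\zeta_j)(tw+\zeta_j)} .$$
By Lemma 5, its residues at $\zeta_i$ and $-\zeta_i/t$ are $A_i^+[X_n]$ and $-A_i^-[X_n]$. It has no other finite poles.

For $X=P$ it equals $(1+t)[Y_n]\,w^{-2}+\cdots$ at infinity. The residue theorem, applied against $dw$ and $w\,dw$, gives
$$\nabla W_n=0,\qquad B\Big(y+\frac1{ty}\Big)W_n=(1+t)[Y_n].$$

For $X=Y$ the numerator has no term $w^{2n-1}$. So the expansion at infinity is
$$\text{const}\cdot W_n\big(1+(1-t^{-1})\Sigma/w\big)+O(w^{-2}).$$
Hence $\nabla[Y_n]$ is a constant multiple of $\Sigma W_n$.

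By (8), these three relations give $B(\phi)W_n=0$, where
$$\phi=\Big(y+\frac1{ty}\Big)\Big(y+\frac1{sy}\Big)-c$$
for some constant $c$. Since $W_n$ has constant term $1$, equation (10) forces $\phi(1)=0$. Therefore
$$\phi=\frac{(1-y^2)(1-sty^2)}{sty^2}=\frac{\phi_{-1}}{st}.$$
Lemma 7 now gives $W_n=F_n(-1)$. ∎

## 7. Proof of Theorem 4

### Part (a)

Put $\vartheta(x)=(x;s)(s/x;s)$ and $\mathsf g(x)=(st^{-1/2}x;s)/(t^{1/2}x;s)$. Shiraishi's operator [S2, Definition 1.1], conjugated by $\prod_{i<j}(1-x_{ij})$, is
$$I(\alpha)F=\oint\prod_i dm_i\;\prod_{i<j}\frac{(tx_{ij};s)}{(qx_{ij};s)}\,\mathsf g\Big(\frac{\zeta_j}{\eta_i}\Big)\mathsf g\Big(\frac{\eta_j}{\zeta_i}\Big)\Big(1-\frac{\eta_j}{\eta_i}\Big)\;F(\eta),$$
$$dm_i=\frac{(t;s)(s;s)}{(\alpha t;s)(s/\alpha;s)}\,\frac{\vartheta(\alpha t^{1/2}\zeta_i/\eta_i)}{\vartheta(t^{1/2}\zeta_i/\eta_i)}\,\mathsf g\Big(\frac{\eta_i}{\zeta_i}\Big)\frac{d\eta_i}{2\pi\mathrm i\,\eta_i}.$$
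The integral is taken termwise over $|\eta_i|=|\zeta_i|$. Ramanujan's ${}_1\psi_1$ sum [S2, §2.1] and the $q$-binomial theorem give, as power series in $\alpha$,
$$\oint\eta_i^k\,dm_i=\frac{(\alpha;s)_k}{(\alpha t;s)_k}(t^{1/2}\zeta_i)^k=\frac{(\alpha;s)}{(\alpha t;s)}\sum_{\nu\ge0}\frac{(t;s)_\nu}{(s;s)_\nu}\,\alpha^\nu\,(t^{1/2}s^\nu\zeta_i)^k .$$
So the integral is a sum of values at $\eta_i=t^{1/2}s^{\nu_i}\zeta_i$. At such a point the factor for $i<j$, with $x=x_{ij}$, simplifies to
$$t^{-\nu_i}\,\frac{s^{\nu_i}-s^{\nu_j}x}{1-x}\,\frac{(tx;s)_{\nu_j}(t/x;s)_{\nu_i}}{(sx;s)_{\nu_j}(s/x;s)_{\nu_i}} .$$
Hence $I(\alpha)=(\alpha;s)^n(\alpha t;s)^{-n}\,\mathcal H(\alpha)$, where
$$\mathcal H(u)=\sum_{\nu\in\mathbb N^n}u^{|\nu|}\prod_{i<j}\frac{s^{\nu_i}\zeta_i-s^{\nu_j}\zeta_j}{\zeta_i-\zeta_j}\prod_{i,j}\frac{(t\zeta_i/\zeta_j;s)_{\nu_i}}{(s\zeta_i/\zeta_j;s)_{\nu_i}}\;\hat T^\nu .$$
Noumi and Sano [NS, §5] prove $D(u)\mathcal H(u)=D(tu)\mathcal H(su)$. So $\mathcal H(u)=\mathcal D(u)^{-1}\mathcal D(tu)$, and $F_n(\alpha)=I(\alpha)F_n(t\alpha)$.

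Shiraishi [S3, §6.1] defines his function by this recursion, the product value at $\alpha=a$, and continuation of the coefficients from the points $at^{-m}$. By Lemma 7, $F_n(\alpha)$ is the unique rational continuation.

### Part (b)

The conditions of Lemma 7 do not involve the sign of $a$. This gives the formula for $F_n(\pm a)$.

Let $F$ be either of the other two expressions. It satisfies the restriction condition of Lemma 7. For the Pfaffian, this holds because the rows of the arguments $\infty$ and $0$ have entries $1$ and $-1$ against all other arguments.

It remains to prove $B(\phi_\alpha)F=0$. Setting $\zeta_n=0$ turns $B(\phi)$ into its version in $n-1$ variables, so we may take $n$ even. By continuity we may take the parameters generic.

**The case $\alpha=q$.** Let subscripts $\mathrm e$ and $\mathrm o$ restrict sums to even and odd indices. With $\bar\imath\in\{0,1\}$ the parity of $i$, and congruences modulo $2$,
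$$\frac{A_i^\pm F}F=q^{\pm\bar\imath}\prod_{j\equiv i,\;j\ne i}\frac{q^{\pm1}\zeta_i-\zeta_j}{\zeta_i-\zeta_j}\prod_{j\not\equiv i}\frac{t^{\pm1}\zeta_i-\zeta_j}{s^{\pm1}\zeta_i-\zeta_j}.$$
Take residues as in Lemma 7 of
$$\prod_{j\text{ even}}\frac{qw-\zeta_j}{w-\zeta_j}\prod_{j\text{ odd}}\frac{tw-\zeta_j}{sw-\zeta_j},$$
and of the same function with the parities exchanged. We get $\nabla F=0$ and
$$(B_{\rm e}^+-s^{-1}B_{\rm o}^-)F=(\Sigma_{\rm e}/q-\Sigma_{\rm o}/s)F,\qquad(B_{\rm o}^+-s^{-1}B_{\rm e}^-)F=(\Sigma_{\rm o}-\Sigma_{\rm e}/t)F .$$
The sum of these is $B(\chi)F=c\,\Sigma_{\rm e}F$, with $\chi=(y-1)(1+1/(sy))$ and $c=(1+t)(1-q)/s$. Also
$$\nabla\Sigma_{\rm e}F=(B_{\rm e}^++s^{-1}B_{\rm e}^-)F=s^{-1}\big(B^--\Sigma+(1+t)\Sigma_{\rm e}\big)F .$$
By (8), $B(\phi)F=0$ for
$$\phi=\Big(\upsilon-\frac{1+t}s\Big)\chi-\frac cs\,(y^{-1}-1)=-s^{-2}\phi_q .$$

**The case $\alpha=s/\theta$.** Let $k(x)=(1-x^2)/\big((1-\theta x)(1-x/\theta)\big)$, and let $\operatorname{Pf}_\lambda(\zeta)$ be the Pfaffian of $k(x_{ij})+\lambda(\zeta_i-\zeta_j)$. The perturbation has rank two, so $\operatorname{Pf}_\lambda$ is affine in $\lambda$. Using it in place of the Pfaffian in $F$ defines $F+\lambda F'$.

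Consider $H(w)\operatorname{Pf}_\lambda(sw,\theta w,\zeta_1,\dots,\zeta_n)$, multiplied by the product factor of $F$, where
$$H(w)=\prod_j\frac{(\theta^2w-\zeta_j)(sw/\theta-\zeta_j)}{(\theta w-\zeta_j)(sw-\zeta_j)}=1+\frac{(\theta-1)(s-\theta^2)}{s\theta^2}\,\frac\Sigma w+\cdots .$$
The Pfaffian vanishes when two arguments coincide. So the only finite poles are $w=\zeta_i$ and $w=\zeta_i/(s\theta)$, each arising from one matrix entry. The residues against $dw/w$ are $\kappa A_i^+(F+\lambda F')$ and $-\kappa A_i^-(F+\lambda F')$, where $\kappa=(\theta+1)(s-\theta)/(\theta(s-1))$.

Expand the Pfaffian along its first two rows. At $w=0$ it equals $k(\theta/s)\operatorname{Pf}_\lambda(\zeta)$. At infinity, modulo $\lambda^2$, it equals
$$\big(k(\theta/s)+\lambda(s-\theta)w\big)\operatorname{Pf}_\lambda(\zeta)+\frac{(\theta^2+1)(s-\theta)}{s\theta^2}\Big(\frac1w+\lambda(s+\theta)\Big)\partial_\lambda\operatorname{Pf}_\lambda(\zeta)+O(w^{-2})+\lambda\,O(w^{-1}).$$
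Put $\beta=(s+\theta)/(s\theta(\theta+1))$. The residue theorem gives, for constants $c_1,c_2$,
$$\nabla F=0,\qquad B\Big(y-\frac1{s\theta y}-\beta(\theta-1)\Big)F=c_1F',\qquad\nabla F'=\beta(\theta^2+1)F'+c_2\Sigma F .$$
By (8), $B(\phi)F=0$ for
$$\phi=\Big(y-\frac1{s\theta y}-\beta(\theta-1)\Big)\big(\upsilon-\beta(\theta^2+1)\big)-c_1c_2=y^2-\frac{s+\theta}s\,y+\text{const}+\frac{s+\theta}{s^2\theta^2y}-\frac1{s^2\theta y^2}.$$
Again (10) forces $\phi(1)=0$, so $\phi=-\phi_{s/\theta}/(s^2\theta)$.

### Part (c)

In each listed case $|s|<|t^m|<1$. Hence $-t^j\notin s^{\mathbb Z}$ for $0\le j\le m$. Apply Theorem 2, then part (a) $m$ times, then part (b). ∎
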